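\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipo}[teor]{Hypothesis}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\Lb}{\Lambda}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\mE}{\mathcal E}
\newcommand{\mW}{\mathcal W}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\CA}{\textup{\textsc{Case~A}}}
\newcommand{\CB}{\textup{\textsc{Case~B}}}
\newcommand{\CC}{\textup{\textsc{Case~C}}}

\begin{document}
\title[Exact criteria for critical transitions]
{Critical transitions for scalar nonautonomous concave equations:
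exact criteria and optimal estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x'=f(t,x)$ be a concave and coercive Carath\'eodory equation with an
attractor-repeller pair. Longo, N\'u\~nez and Obaya gave sufficient conditions
for tracking and for tipping of $x'=f(t,x-\G(t))$ which do not require solving
this equation. We obtain conditions of the same kind which are necessary and
sufficient, for every such $f$ and every bounded measurable $\G$ with limits at
$\pm\infty$. For nondecreasing $\G$, a closed formula determines the critical
size of the transition within a factor $3$, whatever $f$ is. The factor is $2$
for autonomous $f$ and the golden ratio for quadratic $f$, and the three
constants are optimal for that formula. For quadratic $f$, a second explicit
test determines the critical size within a factor $6$ with no monotonicity or
regularity of $\G$.
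\end{abstract}
\maketitle

\section{Introduction}
A system whose parameters drift in time may follow its moving stable state, or
it may lose that state although every frozen system is stable. The passage from
the first behavior (tracking) to the second one (tipping) is a critical
transition. It can be caused by a small change in the rate, the size or the
phase of the drift \cite{awvc,aspw,lno}, and one would like to tell from the
data alone on which side of the threshold a given drift lies.

When the past and future systems also depend on time, these transitions can be
described as nonautonomous saddle-node bifurcations \cite{lnor,lno}. Longo,
N\'u\~nez and Obaya \cite{main} developed this description for
\begin{equation}\label{1.ec}
 x'=f(t,x-\G(t))\,,
\end{equation}
where $f$ is concave and coercive in $x$, the equation $x'=f(t,x)$ has an
attractor-repeller pair $(a,r)$, and $\G$ has finite limits at $\pm\infty$.
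Their main results are \emph{uncoupled} criteria: inequalities which involve
$\G$ and the unperturbed equation, but no solution of \eqref{1.ec} along the
transition. Those for continuous transitions \cite[Theorems 6.7--6.9]{main} are
proved for $f(t,x)=-x^2+p(t)$, they compare the derivative of a $C^2$ map $\G$
pointwise with a function of $a-r$, and the one for tipping needs $\G$ to be
nondecreasing. They are only sufficient, and the range of sizes which they leave
undecided can be arbitrarily large (see Remark \ref{4.notaesc}).

Several other works address the threshold. Kuehn and Longo \cite{kulo} estimate
critical rates by asymptotic series. Due\~nas, N\'u\~nez and Obaya \cite{dno}
extend the dynamical classification to asymptotically concave equations, with
further sufficient conditions. For autonomous $f$, not necessarily concave, Zhang
\cite{zhang} finds the optimal speed below which no transition of given total
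variation tips. Beekmann and Lux-Gottschalk \cite{belu} prove the uniqueness of
a critical rate for a forced saddle-node normal form, and approximate it. The
purpose of this paper is to locate the threshold of each individual transition
from both sides: exactly, and by explicit formulas whose error is controlled by
absolute constants.

We now describe the results. Section \ref{2.sec} recalls the part of \cite{main}
that we use and sets the notation. In Section \ref{3.sec} we consider the number
\begin{equation}\label{1.Lb}
 \Lb(\G):=\sup_{\psi}\;
 \frac{-\int_\R\psi'(t)\,\G(t)\,dt}
 {\int_\R\,\sup_{x\in\R}\big(\psi(t)f(t,x)+\psi'(t)\,x\big)\,dt}\,,
\end{equation}
where $\psi$ runs over the nonnegative and nonzero elements of $W^{1,1}(\R)$.
The numerator does not depend on $f$, and the denominator does not depend on
$\G$. Theorem \ref{3.teor} states that \eqref{1.ec} tracks if and only if
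$\Lb(\G)<1$ and tips if and only if $\Lb(\G)>1$. It also turns the criteria of
\cite{main} into equivalences. Here $f$ is any map of the class considered in
\cite{main}, and $\G$ needs to be neither monotone nor continuous. It follows
that the tracking transitions form a convex set, and that the family $d\,\G$,
$d>0$, has exactly one critical size, $1/\Lb(\G)$, unless $\G$ is nonincreasing.
In \cite{lno}, this uniqueness was obtained for quadratic $f$ and nondecreasing
$\G$.

Section \ref{4.sec} replaces the supremum over functions by a supremum over two
times. Let $w:=a-r$, and let $w(t)\,G(t)$ be the maximal height of the graph of
$f(t,\cdot)$ over its chord between $r(t)$ and $a(t)$. For instance, $G=w/4$ if
$f(t,x)=-x^2+p(t)$. Theorem \ref{4.teorM} shows that every nondecreasing $\G$
satisfies
\begin{equation}\label{1.M}
 M(\G)\le\Lb(\G)\le 3\,M(\G)\,,\qquad\text{where}\quad
 M(\G):=\sup_{s\le t}\frac{\int_s^t d\G/w}{1+\int_s^t G}\,.
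\end{equation}
The upper bound holds without monotonicity. The constant $3$ becomes $2$ for
autonomous $f$ and $(1+\sqrt5)/2$ for quadratic $f$, and none of these constants
can be improved. The remaining gap is closed by Theorem \ref{4.teorpasos}: tests
with at most $k^2$ steps of the unperturbed equation locate the threshold with
relative error $O(1/k)$, uniformly in $f$ and in the nondecreasing map $\G$.

If $\G$ oscillates, its rises and falls partly cancel and the lower bound in
\eqref{1.M} fails. Section \ref{5.sec} deals with this situation. For quadratic
$f$, Theorem \ref{5.teor} gives an explicit inequality, depending on four times,
such that $\G$ tips if the inequality fails once, and $\G/6$ tracks if it never
fails. We do not know the best constant in place of $6$. The result extends to
general $f$, but then our constant depends on the ratio between the bounds for
$-f_{xx}$.

Some of the ideas have a history in other contexts. For quadratic $f$, formula
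\eqref{1.Lb} is a Rayleigh quotient, and Theorem \ref{3.teor}(i) is a form of the
classical link between Riccati inequalities and nonnegative quadratic forms
\cite[Chapter XI]{hart}, \cite{mave2}. Minimax formulas for saddle-node values,
with a solution of the adjoint equation as optimal test function, are developed
by Il'yasov \cite{ilya} in an abstract setting with applications to elliptic
problems. For one-dimensional Schr\"odinger operators, one-sided conditions on
the integrals of the potential over intervals go back to Brinck \cite{brin}, and
two-sided estimates are known for Hardy inequalities and for potentials of one
sign \cite{muck,fnr}. What \eqref{1.M} adds to them is the passage to arbitrary
concave nonlinearities and the optimal constants. For potentials $V$ which
change sign, the explicit criteria of Maz'ya and Verbitsky \cite{mave1} control
$|\pr{V}{u^2}|$, so they do not distinguish $\G$ from $-\G$. Theorem \ref{5.teor}
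concerns the one-sided inequality, for which we know no earlier explicit test
that is sharp up to an absolute constant.

\section{General results for concave transition equations}\label{2.sec}
\subsection{The hypotheses and the three dynamical cases}
The map $f\colon\R^2\to\R$ satisfies the following conditions for almost all $t$,
with constants independent of $t$.
\begin{itemize}
\item[\bf h1] $f$ is Borel measurable, and $f(t,\cdot)$ is $C^1$.
\item[\bf h2] For each $R>0$ there are $0<\alpha_R\le l_R$ such that
$|f(t,x)|\le l_R$, $|f_x(t,x)|\le l_R$ and
\[
 \alpha_R\le\frac{f_x(t,x_1)-f_x(t,x_2)}{x_2-x_1}\le l_R
\]
for $x,x_1,x_2\in[-R,R]$ with $x_1\ne x_2$.
\item[\bf h3] There are $l_0,\alpha_0>0$ with $f(t,x)\le l_0-\alpha_0x^2$ for
all $x\in\R$.
\end{itemize}
These are conditions f1--f7 of \cite{main}, regrouped. After changing $f$ on a
null set of times, we may assume that they hold for all $t$. We call $f$
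\emph{quadratic} if $f(t,x)=-\kappa x^2+p_1(t)\,x+p_0(t)$ with a constant
$\kappa>0$ and bounded Borel maps $p_0,p_1$.

A bounded solution $b$ of
\begin{equation}\label{2.ec}
 x'=f(t,x)
\end{equation}
is \emph{hyperbolic} if $z'=f_x(t,b(t))\,z$ has an exponential dichotomy on $\R$.
An \emph{attractor-repeller pair} consists of an attractive and a repulsive
hyperbolic solution. Conditions {\bf h1}--{\bf h3} and the next one are assumed
in the whole paper.
\begin{hipo}\label{2.hipo}
Equation \eqref{2.ec} has an attractor-repeller pair $(a,r)$.
\end{hipo}
A \emph{transition} is a bounded Borel map $\G\colon\R\to\R$ with finite limits
$\gamma_\pm$ at $\pm\infty$. The following facts are contained in Theorems 3.1,
3.4, 3.5 and 4.4 of \cite{main} and in the summary which closes its Section 4.
\begin{teor}[\cite{main}]\label{2.teor}
\begin{itemize}
\item[\rm(i)] $\inf(a-r)>0$. A solution of \eqref{2.ec} is bounded as time
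decreases if and only if it is $\le a$, and as time increases if and only if it
is $\ge r$. Conversely, for any map satisfying {\bf h1}--{\bf h3}, two uniformly
separated bounded solutions form the unique attractor-repeller pair.
\item[\rm(ii)] For each transition $\G$ there is $\lb^*(\G)\in\R$ such that
$x'=f(t,x-\G(t))+\lb$ has a bounded solution if and only if $\lb\ge\lb^*(\G)$.
This happens whenever a bounded Lipschitz map $b$ satisfies
$b'\le f(t,b-\G)+\lb$ almost everywhere.
\item[\rm(iii)] Equation \eqref{1.ec} is in one of the following cases.
\begin{itemize}
\item[-] \CA\ (tracking): $\lb^*(\G)<0$, and there is an attractor-repeller
pair, which approaches $(a+\gamma_\pm,r+\gamma_\pm)$ as $t\to\pm\infty$.
\item[-] \CB: $\lb^*(\G)=0$, and there is exactly one bounded solution, which
approaches $a+\gamma_-$ as $t\to-\infty$ and $r+\gamma_+$ as $t\to\infty$.
\item[-] \CC\ (tipping): $\lb^*(\G)>0$, and no solution is bounded.
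\end{itemize}
\end{itemize}
\end{teor}
For short, we say that $\G$ is in \CA, \CB\ or \CC.

\subsection{Routes and weights}
The map $w:=a-r$ is Lipschitz, bounded and bounded away from zero. As in
\cite{main}, we describe positions through the combinations $r+\nu w$ of $a$ and
$r$, but we allow any $\nu\in\R$. Define
\[
 g(t,\nu):=\frac{f(t,r(t)+\nu\,w(t))-(1-\nu)f(t,r(t))-\nu f(t,a(t))}{w(t)}\,,
 \qquad G(t):=\max_{\nu\in\R}g(t,\nu)\,.
\]
Then $g(t,\cdot)$ is strictly concave and vanishes at $0$ and $1$, so that its
maximum is attained at a single point $\nu^*(t)\in(0,1)$. For almost all $t$,
\begin{equation}\label{2.fg}
 f(t,r+\nu w)=r'+\nu\,w'+w\,g(t,\nu)\quad\text{for all }\nu\in\R\,.
\end{equation}
If $f$ is quadratic, then $g(t,\nu)=\kappa\,w(t)\,\nu(1-\nu)$ and $G=\kappa w/4$.
\begin{lema}\label{2.lemag}
There are $c_0,\eta>0$ such that, for all $t$, $g(t,1/2)\ge c_0$,
$g_\nu(t,\nu)\ge c_0$ if $\nu\le\eta$, and $g_\nu(t,\nu)\le-c_0$ if
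$\nu\ge1-\eta$.
\end{lema}
\begin{proof}
If $R$ bounds $|a|$ and $|r|$, then {\bf h2} gives
$g(t,1/2)\ge\alpha_R\inf w/8=:c_0$. By concavity, $g_\nu(t,0)\ge2c_0$ and
$g_\nu(t,1)\le-2c_0$. The map $g_\nu(t,\cdot)$ is decreasing, and Lipschitz on
$[0,1]$ uniformly in $t$, which provides $\eta$.
\end{proof}
To a transition $\G$ we associate the map and the distribution
\[
 m(t):=\frac{\G(t)}{w(t)}+\int_0^t\frac{\G\,w'}{w^2}\,,\qquad \mu:=m'\,.
\]
Both depend linearly on $\G$. If $\G$ has locally bounded variation, then
$m(t)-m(s)$ is the Stieltjes integral $\int_s^td\G/w$, and $\mu$ is the measure
$d\G/w$. Let $\mW$ be the set of nonnegative and nonzero elements of
$W^{1,1}(\R)$, which we call \emph{weights}. For $\phi\in\mW$ we put
\[
 \pr\mu\phi:=-\int_\R(\phi/w)'\,\G\,dt\,,\qquad
 \mE(\phi):=\int_\R\,\sup_{\nu\in\R}\big(\phi\,g(t,\nu)+\phi'\nu\big)\,dt\,.
\]
The first expression is the continuous extension to $W^{1,1}(\R)$ of the action
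of $\mu$ on test functions. The second integrand is nonnegative, and the choice
$\nu=1/2$ shows that $0<c_0\int\phi\le\mE(\phi)\le\infty$. If $\psi=\phi/w$ and
$x=r+\nu w$, then \eqref{2.fg} gives
$\psi f(t,x)+\psi'x=\phi\,g(t,\nu)+\phi'\nu+(\psi r)'$. Hence $\mE(\phi)$ is the
denominator in \eqref{1.Lb}, and
\begin{equation}\label{2.Lb}
 \Lb(\G)=\sup_{\phi\in\mW}\frac{\pr\mu\phi}{\mE(\phi)}\,.
\end{equation}
A quotient with infinite denominator is understood as $0$.
\begin{defi}
A \emph{route} for $\G$ is a bounded Borel map $\nu\colon\R\to\R$ such that
$\nu'+\mu\le g(t,\nu(t))$ in the sense of distributions. It is \emph{exact} if
equality holds. A \emph{crossing} is a bounded Borel map $\xi\colon\R\to\R$ with
limit $1$ at $-\infty$ and limit $0$ at $\infty$. To a crossing we associate
\[
 \phi_\xi(t):=\exp\Big(-\int_0^tg_\nu(l,\xi(l))\,dl\Big)\,.
\]
\end{defi}
Routes are a continuous-time version of the tracking routes of
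\cite[Section 5]{main}.
\begin{lema}\label{2.lemarutas}
\begin{itemize}
\item[\rm(i)] If $x$ is a bounded solution of \eqref{1.ec}, then its
\emph{coordinate} $\nu:=(x-\G-r)/w$ is an exact route. It satisfies $\nu\le1$ on
any negative half-line on which $\G$ is constant, and $\nu\ge0$ on any positive
half-line on which $\G$ is constant.
\item[\rm(ii)] If $\nu$ is a route and $\phi\in\mW$, then
\begin{equation}\label{2.debil}
 \pr\mu\phi\le\int_\R\big(\phi\,g(t,\nu)+\phi'\nu\big)\,dt\le\mE(\phi)\,.
\end{equation}
The first inequality is an equality if $\nu$ is exact.
\item[\rm(iii)] If $\xi$ is a crossing, then $\phi_\xi\in\mW$, and for almost all
$t$ the supremum in the definition of $\mE(\phi_\xi)$ is attained at $\xi(t)$ and
nowhere else. In particular,
\begin{equation}\label{2.Exi}
 \mE(\phi_\xi)=\int_\R\big(\phi_\xi\,g(t,\xi)+\phi_\xi'\,\xi\big)\,dt<\infty\,.
\end{equation}
\end{itemize}
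\end{lema}
\begin{proof}
(i) The map $\nu+m=(x-r)/w+\int_0^t\G w'/w^2$ is Lipschitz. Its derivative is
$(x'-r'-\nu w')/w$, which equals $g(t,\nu)$ by \eqref{2.fg}. On a half-line on
which $\G$ is constant, $x-\G$ is a bounded solution of \eqref{2.ec}, and Theorem
\ref{2.teor}(i) gives the inequalities.

(ii) For nonnegative $\phi\in C_c^\infty(\R)$, the first inequality (or equality)
is the definition. It extends to $\mW$ by density in $W^{1,1}(\R)$. The second
one is clear.

(iii) By Lemma \ref{2.lemag}, $\phi_\xi$ and $\phi_\xi'$ decay exponentially at
$\pm\infty$. The strictly concave map
$\nu\mapsto\phi_\xi\,g(t,\nu)+\phi_\xi'\,\nu$ has zero derivative at $\xi(t)$.
\end{proof}

\section{Necessary and sufficient conditions for tracking and tipping}\label{3.sec}
We call a crossing \emph{polygonal} if it is continuous and piecewise affine with
finitely many pieces. It then equals $1$ on some half-line $(-\infty,t_1]$ and
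$0$ on some half-line $[t_2,\infty)$.
\begin{teor}\label{3.teor}
Let $\G$ be any transition.
\begin{itemize}
\item[\rm(i)] $\G$ is in \CA, \CB\ or \CC\ if and only if $\Lb(\G)<1$,
$\Lb(\G)=1$ or $\Lb(\G)>1$, respectively.
\item[\rm(ii)] $\G$ has a route if and only if $\Lb(\G)\le1$. In \CB, every
route is exact and coincides almost everywhere with a crossing. \CA\ holds if and
only if there are $\ep>0$ and a route with $\nu'+\mu\le g(t,\nu)-\ep$.
\item[\rm(iii)] \CC\ holds if and only if some polygonal crossing $\xi$ satisfies
\begin{equation}\label{3.tip}
 \pr\mu{\phi_\xi}>\int_{t_1}^{t_2}\phi_\xi\,\big(g(t,\xi)-\xi'\big)\,dt\,.
\end{equation}
\end{itemize}
\end{teor}
\begin{proof}
(i) If \eqref{1.ec} has a bounded solution, then $\Lb(\G)\le1$ by
\eqref{2.debil}. In \CB, the coordinate $\xi$ of the bounded solution is both an
exact route and a crossing. So \eqref{2.debil} and \eqref{2.Exi} yield
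\begin{equation}\label{3.igu}
 \pr\mu{\phi_\xi}=\mE(\phi_\xi)\in(0,\infty)\,,
\end{equation}
and $\Lb(\G)=1$.

The map $\R\to\R$, $d\mapsto\lb^*(d\,\G)$ is convex. Indeed, for $i=1,2$, let
$x_i$ be a bounded solution of $x'=f(t,x-d_i\G)+\lb^*(d_i\G)$. Take
$\theta\in[0,1]$, $d:=\theta d_1+(1-\theta)d_2$ and
$b:=\theta x_1+(1-\theta)x_2$. By concavity,
\[
 b'\le f(t,b-d\,\G)+\theta\,\lb^*(d_1\G)+(1-\theta)\,\lb^*(d_2\G)\,,
\]
and Theorem \ref{2.teor}(ii) proves the claim. Hence this map is continuous, and
it is negative at $d=0$ by Hypothesis \ref{2.hipo}.

Note that $\Lb(d\,\G)=d\,\Lb(\G)$ for $d>0$. If $\G$ is in \CA, then so is
$d\,\G$ for some $d>1$, and hence $\Lb(\G)\le1/d<1$. If $\G$ is in \CC, then
$d\,\G$ is in \CB\ for some $d\in(0,1)$, and hence $\Lb(\G)=1/d>1$. Since the
three cases are exhaustive, (i) is proved. We have also seen that $\Lb(\G)$ is
finite.

(ii) The first assertion follows from (i) and Lemma \ref{2.lemarutas}(i)--(ii).
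Let $\nu$ be a route in \CB. By \eqref{3.igu}, both inequalities in
\eqref{2.debil} are equalities for $\phi=\phi_\xi$, so that $\nu=\xi$ almost
everywhere by Lemma \ref{2.lemarutas}(iii). In particular, a route which is not
exact forces \CA. Conversely, in \CA, take $L\in(0,1)$ with $L>\Lb(\G)$ and a
route $\nu_0$ for $\G/L$. By concavity, $\nu:=L\,\nu_0+(1-L)/2$ satisfies
\[
 \nu'+\mu\le L\,g(t,\nu_0)\le g(t,\nu)-(1-L)\,c_0\,.
\]

(iii) Integration by parts in \eqref{2.Exi} shows that the right-hand side of
\eqref{3.tip} is $\mE(\phi_\xi)$. So \eqref{3.tip} implies $\Lb(\G)>1$.
Conversely, if $\Lb(\G)>1$, then \eqref{3.igu} applied to $\G/\Lb(\G)$ gives a
crossing $\xi$ with $\pr\mu{\phi_\xi}>\mE(\phi_\xi)$. Let $\xi_n$ be the
polygonal crossing with nodes $j/n$ whose value at $j/n$ is the mean of $\xi$ on
$[j/n,(j+1)/n]$ for $|j|\le n^2$, is $1$ for $j<-n^2$, and is $0$ for $j>n^2$.
These maps are uniformly bounded and converge to $\xi$ at its Lebesgue points.
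Moreover, there is $T$ such that, for all $n$, $\xi_n\ge1-\eta$ on
$(-\infty,-T]$ and $\xi_n\le\eta$ on $[T,\infty)$. By Lemma \ref{2.lemag},
$\phi_{\xi_n}+|\phi_{\xi_n}'|$ is bounded by a fixed multiple of $e^{-c_0|t|}$.
Dominated convergence and \eqref{2.Exi} give
$\pr\mu{\phi_{\xi_n}}\to\pr\mu{\phi_\xi}$ and
$\mE(\phi_{\xi_n})\to\mE(\phi_\xi)$. So $\xi_n$ satisfies \eqref{3.tip} for large
$n$.
\end{proof}
\begin{nota}
The criteria of \cite{main} for continuous transitions correspond to affine
routes and crossings. The inequalities in Theorems 6.7(i) and 6.8 of that paper
read $\nu'+\G'/w<g(t,\nu)$ for an affine $\nu$ on an interval $[t_1,t_2]$. If we
extend $\nu$ by the coordinates of the pullback attractive solution on the left
and of the pullback repulsive solution on the right, the remaining hypotheses of
those theorems say that both jumps are downward. This gives a route which is not
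exact. In Theorem 6.9 of \cite{main}, $\G$ is nondecreasing and
$\G'/w>g(t,\xi)-\xi'$ at every point of $[t_1,t_2]$, for the crossing $\xi$ which
is affine there. Multiplying by $\phi_\xi$ and integrating gives \eqref{3.tip}.
\end{nota}
\begin{coro}\label{3.coro}
The functional $\Lb$ is finite, nonnegative, subadditive and positively
homogeneous. It vanishes at $\G$ if and only if $\G$ coincides almost everywhere
with a nonincreasing map. Consequently, the transitions in \CA\ form a convex
set; and, if $\Lb(\G)>0$, then $d\,\G$ is in \CA\ for $0\le d<1/\Lb(\G)$, in \CB\
for $d=1/\Lb(\G)$, and in \CC\ for $d>1/\Lb(\G)$.
\end{coro}
\begin{proof}
$\Lb$ is a supremum of linear functionals, and we saw that it is finite. Along
the translates to $+\infty$ of a fixed $\psi$, the numerator of \eqref{1.Lb} tends
to $0$ and the denominator stays away from $0$. So $\Lb\ge0$. If $\G$ is
nonincreasing, no numerator is positive. Conversely, let $\Lb(\G)=0$. For
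$\psi=u^2$ with $0\ne u\in C_c^\infty(\R)$, condition {\bf h3} bounds the
denominator by $\int(l_0u^2+(u')^2/\alpha_0)<\infty$, and hence
$-\int\psi'\G\le0$. So the mollifications of $\G$ with kernels of the form $u^2$
are nonincreasing, and $\G$ is nonincreasing off a null set. The last assertions
follow from Theorem \ref{3.teor}(i).
\end{proof}

\section{Optimal estimates in closed form}\label{4.sec}
\subsection{Criteria for tracking}
We build routes by means of Skorokhod's reflection formula \cite{skor}.
\begin{prop}\label{4.propbanda}
Let $0\le\nu_1\le\nu_2\le1$ and
$\underline g(t):=\min\{g(t,\nu_1),g(t,\nu_2)\}$. If a transition satisfies
\[
 m(t)-m(s)\le\nu_2-\nu_1+\int_s^t\underline g\qquad\text{whenever }s\le t\,,
\]
then $\Lb(\G)\le1$. If, in addition, $\nu_2-\nu_1<1$, then $\G$ is in \CA.
\end{prop}
\begin{proof}
Let $P(t):=m(t)-\int_0^t\underline g$ and
$\nu(t):=\nu_2-P(t)+\inf_{s\le t}P(s)$. By hypothesis, $\nu$ takes values in
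$[\nu_1,\nu_2]$, so that $g(t,\nu(t))\ge\underline g(t)$ by concavity. Since
$\nu+P$ is nonincreasing, $\nu'+\mu\le\underline g$, and $\nu$ is a route. If
$\nu_2-\nu_1<1$, it cannot coincide almost everywhere with a crossing. Theorem
\ref{3.teor}(ii) gives both assertions.
\end{proof}
In the next criterion, $\beta$ bounds the sudden part of the transition and
$\rho$ bounds its sustained speed. For $\beta=0$ and $\rho=1$, part (c) is the
condition $\G'\le\kappa w^2/4$, which appears in \cite[Theorem 6.7]{main}.
\begin{teor}\label{4.teortrack}
Let $\beta\ge0$ and $\rho>0$, and let $\G$ be a transition with
\begin{equation}\label{4.br}
 m(t)-m(s)\le\beta+\rho\int_s^tG\qquad\text{whenever }s\le t\,.
\end{equation}
Then $\G$ is in \CA\ in each one of the following situations:
\begin{itemize}
\item[\rm(a)] $\beta+2\rho\le1$;
\item[\rm(b)] $f$ is autonomous and $\beta+\rho\le1$;
\item[\rm(c)] $f$ is quadratic and $\beta^2+\rho\le1$.
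\end{itemize}
The three regions are optimal: if $(\beta,\rho)$ violates one of the
inequalities, then there is a map $f$ of the corresponding class for which some
nondecreasing transition satisfying \eqref{4.br} is in \CC. In {\rm(c)}, every
quadratic $f$ satisfying Hypothesis {\rm\ref{2.hipo}} has this property.
\end{teor}
\begin{proof}
By Proposition \ref{4.propbanda}, it suffices to find
$[\nu_1,\nu_2]\subset(0,1)$, of length at least $\beta$, on which
$g(t,\cdot)\ge\rho\,G(t)$ for all $t$. Concavity gives this inequality on
$[\rho\,\nu^*(t),\,1-\rho+\rho\,\nu^*(t)]$. In (a), all these intervals contain
$[\rho,1-\rho]$. In (b), $a$ and $r$ are constant by uniqueness, so that $\nu^*$ is
constant and the interval, of length $1-\rho$, does not depend on $t$. In (c),
$g=4\,G\,\nu(1-\nu)$, and we take the endpoints $(1\pm\sqrt{1-\rho})/2$.

To prove optimality, consider for $T>0$ a nondecreasing transition with
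\[
 \mu=\beta\,\delta_0+\rho\,G\,\mathbf 1_{[-T,T]}\,dt\,,
\]
where $\delta_t$ denotes the Dirac measure at $t$. It satisfies \eqref{4.br}.
Suppose that, for arbitrarily large $T$, it has a bounded solution, with
coordinate $\nu$. By Lemma \ref{2.lemarutas}(i),
\[
 \nu(-T)\le1\,,\quad\nu(T)\ge0\,,\quad\nu(0^-)-\nu(0^+)=\beta\,,\quad
 \nu'=g(t,\nu)-\rho\,G\ \text{ for }0<|t|<T\,.
\]
If $\rho>1$, then $\nu'\le-(\rho-1)\,c_0$, which is absurd for large $T$. If
$\rho=1$, we can decrease $\rho$ slightly and keep the inequality violated. So let
$\rho<1$.

In all our examples, $g(t,\nu)=G(t)\,F_\pm(\nu)$ for $\pm t>0$, with
$\max F_\pm=1$. Let $\nu_-$ be the largest root of $F_-=\rho$ and $\nu_+$ the
smallest root of $F_+=\rho$. In the time $\int_0^tG$, the equation for $\nu$ is
autonomous on each side of $0$. Comparison with the solutions taking the values
$1$ at $-T$ and $0$ at $T$ gives $\nu(0^-)\le\nu_-+o(1)$ and
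$\nu(0^+)\ge\nu_+-o(1)$ as $T\to\infty$. We reach a contradiction as soon as
\begin{equation}\label{4.contra}
 \beta>\nu_--\nu_+\,.
\end{equation}
For quadratic $f$ we have $\nu_--\nu_+=\sqrt{1-\rho}$, which settles (c). For the
other two classes, let
\[
 f_n(x):=1-x-(1-x)^{2n}+x\,(1-x)/n\,.
\]
This map vanishes at $0$ and $1$ and has $f_n''\le-2/n$. As $n\to\infty$, it tends
to $1-x$ locally uniformly on $(0,1]$, and $\max f_n\to1$. So the two roots of
$f_n=\rho\max f_n$ tend to $0$ and $1-\rho$. For (b) we take $f=f_n$. For (a) we
take $f(t,x)=f_n(x)$ if $t<0$ and $f(t,x)=f_n(1-x)$ if $t\ge0$. Both maps satisfy
{\bf h1}--{\bf h3}, with $a=1$, $r=0$ and $g=f$ by Theorem \ref{2.teor}(i). The
difference $\nu_--\nu_+$ tends to $1-\rho$ for the first one and to $1-2\rho$ for
the second one. Hence \eqref{4.contra} holds for large $n$.
\end{proof}

\subsection{Criteria for tipping, and two-sided estimates}
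For any transition, we define
\[
 M(\G):=\sup_{s\le t}\;\frac{m(t)-m(s)}{1+\int_s^tG}\,.
\]
\begin{teor}\label{4.teorM}
Let $K:=3$ for general $f$, $K:=2$ for autonomous $f$, and $K:=(1+\sqrt5)/2$ for
quadratic $f$.
\begin{itemize}
\item[\rm(i)] Every transition satisfies $\Lb(\G)\le K\,M(\G)$, and it is in \CA\
if $M(\G)\le1/K$.
\item[\rm(ii)] Every nondecreasing transition satisfies $M(\G)\le\Lb(\G)$, and it
is in \CC\ if $M(\G)>1$.
\item[\rm(iii)] In each of the three classes, $K$ is the smallest constant for
which the inequality in {\rm(i)} holds for all nondecreasing transitions. For
every $f$, the inequality in {\rm(ii)} is an equality if $\G$ consists of a single
jump.
\end{itemize}
\end{teor}
\begin{proof}
(i) The inequality $M(\G)\le1/K$ is \eqref{4.br} with $\beta=\rho=1/K$, a point on
the boundary of the corresponding region of Theorem \ref{4.teortrack}. So it
implies \CA. Applying this to $\G/L$ for $L>K\,M(\G)$ gives $\Lb(\G)<L$.

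(ii) Fix $s\le t$, and let $\xi$ be the crossing which equals $1$ on
$(-\infty,s)$, $\nu^*$ on $[s,t]$ and $0$ on $(t,\infty)$. Then $\phi_\xi$ is
constant on $[s,t]$. For $\phi:=\phi_\xi/\phi_\xi(s)$, formula \eqref{2.Exi} gives
\[
 \mE(\phi)=\int_{-\infty}^s\phi'+\int_s^tG=1+\int_s^tG\,.
\]
Since $\mu$ is a nonnegative measure, $\pr\mu\phi\ge\mu([s,t])\ge m(t)-m(s)$.

(iii) For any $\beta=\rho>1/K$, Theorem \ref{4.teortrack} provides an example with
$M(\G)\le\beta$ and $\Lb(\G)>1$. If $\mu=\delta_{t_0}$, then $M(\G)=1$, and
$\Lb(\G)\le1$ by Proposition \ref{4.propbanda} with $\nu_1=0$ and $\nu_2=1$. Jumps
of other sizes follow by homogeneity.
\end{proof}
The last choice of $\nu_1$ and $\nu_2$, together with homogeneity, shows that
$\Lb(\G)\le\sup_{s\le t}(m(t)-m(s))$ for every transition. By subadditivity, two
transitions $\G_1,\G_2$ with associated maps $m_1,m_2$ satisfy
\begin{equation}\label{4.lip}
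 |\Lb(\G_1)-\Lb(\G_2)|\le\sup(m_1-m_2)-\inf(m_1-m_2)\,.
\end{equation}
Note also that $M(\G)$ is at most a constant times $\sup|\G|$. So $\Lb$ is
Lipschitz for the uniform norm, and \CA\ and \CC\ persist under fine piecewise
constant approximations of a continuous $\G$, such as those used in \cite{main}.
\begin{nota}\label{4.notaesc}
Let $f(t,x)=1-x^2$, so that $w=2$, $G=1/2$ and $m=\G/2$. Let $\G$ be smooth and
nondecreasing, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Theorem
\ref{4.teorM}(ii) and \eqref{4.lip} give $1/3\le\Lb(\G)\le1/2$: the critical size
lies in $[2,3]$. Suppose now that $\G$ consists of $n$ equal rises separated by
plateaus. The tipping criterion \cite[Theorem 6.9]{main} requires
$d\,\G'>2/(t_2-t_1)$ on some interval $[t_1,t_2]$, and so it does not apply to
$d\,\G$ unless $d>2n$. The tracking criterion \cite[Theorem 6.7(ii)]{main}
requires $d<1/\sup\G'$, a bound which is as small as we wish if the rises are
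steep.
\end{nota}

\subsection{Criteria with a bounded number of steps}
Theorem 5.11 of \cite{main} detects tipping for piecewise constant transitions by
following the unperturbed equation during several steps. We show that, if the
steps are placed at the quantiles of $\mu$, this idea gives any prescribed
accuracy with a number of steps which depends neither on $f$ nor on $\G$.

Let $t\mapsto S(t,s,\nu_0)$ be the solution of $\nu'=g(t,\nu)$ with value $\nu_0$
at $s$. This equation is \eqref{2.ec} in the coordinate $\nu$, and it leaves
$[0,1]$ invariant. Let $\G$ be nondecreasing, so that $\mu$ is a finite measure,
and fix an integer $k\ge2$. For the integers $j$ with $0<j/k<\mu(\R)$, put
\[
 t_j:=\min\{t\in\R\,|\;\mu((-\infty,t])\ge j/k\}\,.
\]
Some of these times may coincide. The \emph{chain} starting at the index $i$ is
\[
 \nu_i:=1-1/k\,,\qquad\nu_{j+1}:=S(t_{j+1},t_j,\nu_j)-1/k\quad(j\ge i)\,.
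\]
It ends at its first negative term, or at the last index.
\begin{teor}\label{4.teorpasos}
Let $\G$ be a nondecreasing transition.
\begin{itemize}
\item[\rm(i)] If some chain has a negative term, then $\Lb(\G)>1-1/k$.
\item[\rm(ii)] If no chain has a negative term among its first $k^2$ terms, then
$\Lb(\G)\le1+3/k$.
\end{itemize}
\end{teor}
\begin{proof}
Each finite nonnegative measure $\sigma$ is associated to the transition
$t\mapsto\int_{(-\infty,t]}w\,d\sigma$, and we write $\Lb(\sigma)$ for the value
of \eqref{2.Lb}, which increases with $\sigma$. Let
$\mu_k:=(1/k)\sum_j\delta_{t_j}$. Then $0\le(\mu-\mu_k)((-\infty,t])\le1/k$ for
all $t$, so that $|\Lb(\mu)-\Lb(\mu_k)|\le1/k$ by \eqref{4.lip}.

(i) Let the chain starting at $i$ have $\nu_j<0$, and let
$\sigma:=(1/k)\sum_{l=i}^j\delta_{t_l}$. The coordinate of a bounded solution for
$\sigma$ would be at most $1$ before $t_i$, by Lemma \ref{2.lemarutas}(i). Since
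$S$ preserves order, it would be at most $\nu_j<0$ just after $t_j$, which the same
lemma excludes. Hence $\Lb(\mu_k)\ge\Lb(\sigma)>1$.

(ii) For each residue $e$ modulo $k^2$ we define a map $\nu^e$ as follows. It
equals $1$ before $t_1$, and it follows $S$ away from the times $t_j$. At the index
$j$, it is first reset to $1$ if $j\equiv e$, and then it is decreased by $1/k$ in
any case. Before the first reset, and from each reset to the next one, it runs
through at most $k^2$ initial terms of a chain. So it takes values in $[0,1]$,
each reset raises it by at most $1$, and
\[
 (\nu^e)'+\mu_k\le g(t,\nu^e)+\sum_{j\equiv e}\delta_{t_j}\,.
\]
By concavity, the mean $\bar\nu$ of these $k^2$ maps satisfies
$\bar\nu'+\mu_k\le g(t,\bar\nu)+\mu_k/k$. So it is a route for $(1-1/k)\,\mu_k$,
and $\Lb(\mu)\le k/(k-1)+1/k\le1+3/k$.
\end{proof}

\section{Two-sided estimates for nonmonotone transitions}\label{5.sec}
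Without monotonicity, $M(\G)$ gives no lower bound for $\Lb(\G)$. For example, let
$f(t,x)=1-x^2$ and $\G=\mathbf 1_{[0,\ep]}$, so that $M(\G)=1/2$. For fixed $d$ and
small $\ep$, the solution for $d\,\G$ which equals $1$ for $t\le0$ is above $-1$
at time $\ep$, and hence it is bounded. Thus $\Lb(\G)\to0$ as $\ep\to0$. The test
of this section takes such cancellations into account.

We assume first that $f$ is quadratic. We use the bi-Lipschitz change of time
$\tau(t):=(\kappa/2)\int_0^tw$, with inverse $t(\tau)$, and define
\[
 Q(\tau):=2\,m(t(\tau))-\tau\,.
\]
For $f(t,x)=1-x^2$, this is just $Q(t)=\G(t)-t$. Until the end of the proof of
Theorem \ref{5.teor}, derivatives and integrals refer to $\tau$, and
$\pr{Q'}v:=-\int v'Q$ for compactly supported Lipschitz maps $v$.

Given $\tau_0<\tau_1<\tau_2<\tau_3$, let $P$ be a primitive of $Q$, let
$\widehat P$ be its least concave majorant on $[\tau_1,\tau_2]$, and put
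\[
\begin{split}
 J&:=\frac{2}{(\tau_3-\tau_2)^2}\int_{\tau_2}^{\tau_3}(\tau_3-\tau)\,Q\,d\tau
 -\frac{2}{(\tau_1-\tau_0)^2}\int_{\tau_0}^{\tau_1}(\tau-\tau_0)\,Q\,d\tau\,,\\
 D&:=\int_{\tau_1}^{\tau_2}(\widehat P'-Q)^2\,d\tau\,,\qquad\qquad
 C:=\frac1{\tau_1-\tau_0}+\frac1{\tau_3-\tau_2}\,.
\end{split}
\]
So $J$ is the rise of $Q$ between two weighted means. The number $D$ is the
squared distance in $L^2(\tau_1,\tau_2)$ from $Q$ to the nonincreasing maps
\cite{bbbb}, although we will not need this fact. The inequality to be tested is
\begin{equation}\label{5.test}
 J+D\le C\,.
\end{equation}

Let $\chi$ be the continuous map which is $1$ on $[\tau_1,\tau_2]$, $0$ outside
$[\tau_0,\tau_3]$, and affine on the two remaining intervals. Let
$h:=\widehat P-P$ on $[\tau_1,\tau_2]$ and $h:=0$ elsewhere. Then $h$ is
nonnegative and Lipschitz, and
\[
 J=\pr{Q'}{\chi^2}\,,\qquad D=\int(h')^2\,,\qquad C=\int(\chi')^2\,.
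\]
\begin{lema}\label{5.lema}
If $v\ge0$ is Lipschitz and vanishes outside $(\tau_1,\tau_2)$, then
$\pr{Q'}v\le\int v'h'$. Equality holds if $v$ vanishes wherever $h$ does.
\end{lema}
\begin{proof}
Since $Q=\widehat P'-h'$ on $[\tau_1,\tau_2]$, we have
$\pr{Q'}v=\int v'h'+\int v\,d\widehat P'$. The measure $d\widehat P'$ is
nonpositive. It vanishes on the open set $\{h>0\}$, because a least concave
majorant is affine on each component of this set.
\end{proof}
The proof of the next theorem selects the four times from level sets of a
primitive of the critical solution, and then integrates over the levels, in the
spirit of Maz'ya's truncation method \cite{mazy}.
\begin{teor}\label{5.teor}
Let $f$ be quadratic, and let $\G$ be any transition.
\begin{itemize}
\item[\rm(i)] If \eqref{5.test} fails for some $\tau_0<\tau_1<\tau_2<\tau_3$, then
$\G$ is in \CC.
\item[\rm(ii)] If \eqref{5.test} holds for all $\tau_0<\tau_1<\tau_2<\tau_3$, then
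$\G/6$ is in \CA.
\end{itemize}
Consequently, if $N(\G)$ is the infimum of the numbers $L>0$ such that $\G/L$
satisfies all the inequalities \eqref{5.test}, then
\[
 N(\G)\le\Lb(\G)\le6\,N(\G)\,.
\]
\end{teor}
\begin{proof}
(i) Let $u\not\equiv0$ be Lipschitz with compact support, and
$\phi(t):=u^2(\tau(t))$. The substitution $y=2\nu-1$ and the change of time give
\[
 2\,\mE(\phi)=\int\sup_{y\in\R}\big(u^2(1-y^2)+2uu'y\big)=\int\big(u^2+(u')^2\big)\,,
 \qquad 2\,\pr\mu\phi=\pr{Q'}{u^2}+\int u^2\,.
\]
If $\G$ is not in \CC, then $\Lb(\G)\le1$, and so
$\pr{Q'}{u^2}\le\int(u')^2$. We take $u=\chi+h$, for which $u^2=\chi^2+2h+h^2$ and
$\int(u')^2=C+D$. By Lemma \ref{5.lema},
\[
 \pr{Q'}{u^2}=J+\int(2+2h)\,(h')^2\ge J+2D\,,
\]
and \eqref{5.test} follows.

(ii) Suppose for contradiction that $\Lb(\G)\ge6$, and let $d:=1/\Lb(\G)\le1/6$.
Then $d\,\G$ is in \CB, so that it has an exact route $\xi$ which is a crossing.
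The bounded map $y(\tau):=2\,\xi(t(\tau))-1$ tends to $\pm1$ as $\tau\to\mp\infty$,
and the equality $\xi'+d\,\mu=g(t,\xi)$ becomes $d\,Q'=1-d-y^2-y'$ in the new
time. Since $d\le1$,
\begin{equation}\label{5.ric}
 d\,\pr{Q'}v\ge\int(v'y-v\,y^2)
\end{equation}
for every compactly supported Lipschitz map $v\ge0$.

The map $U(\tau):=\int_0^\tau y$ tends to $-\infty$ linearly as
$\tau\to\pm\infty$. Fix $\theta:=3/10$ and a level $z\in\R$. Let $(\tau_0,\tau_3)$
be a component of the bounded open set $\{U>z-\theta\}$ for which
\[
 A:=(\tau_0,\tau_3)\cap\{U>z\}
\]
is nonempty, and put $\tau_1:=\inf A$ and $\tau_2:=\sup A$. Then
$\tau_0<\tau_1<\tau_2<\tau_3$, with
\begin{equation}\label{5.niv}
 U(\tau_0)=U(\tau_3)=z-\theta\qquad\text{and}\qquad U(\tau_1)=U(\tau_2)=z\,.
\end{equation}
We estimate the number $D$ of these four times from above and from below.

For the upper bound, \eqref{5.ric} with $v=\chi^2$ gives
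$-d\,J\le\int(\chi^2y^2-2\chi\chi'y)$. We have
\[
 \chi^2y^2-2\chi\chi'y\le y^2-2\chi'y+(\chi')^2\,\frac{1-\chi}{1+\chi}\,,
\]
since the difference of the two sides is $(1-\chi^2)\,(y-\chi'/(1+\chi))^2$. By
\eqref{5.niv}, $\int\chi'y=\theta\,C$, and the integral of the last term is
$C\int_0^1\frac{1-x}{1+x}\,dx=(2\log2-1)\,C$. Therefore,
\[
 d\,(C-J)\le\int_{\tau_0}^{\tau_3}y^2+(d-2\theta+2\log2-1)\,C
 \le\int_{\tau_0}^{\tau_3}y^2\,,
\]
because $1/6+2\log2-1<0.56<2\theta$. Now \eqref{5.test} yields
\begin{equation}\label{5.arriba}
 d^2D\le d\int_{\tau_0}^{\tau_3}y^2\,.
\end{equation}

For the lower bound, take $v:=(U-z)\,\mathbf 1_A$, which is Lipschitz with
$v'=y\,\mathbf 1_A$ almost everywhere. By \eqref{5.ric} and Lemma \ref{5.lema},
\[
 \int_A(1-v)\,y^2\le d\int v'h'\le\frac13\int_Ay^2+\frac34\,d^2D\,,
\]
that is,
\begin{equation}\label{5.abajo}
 \int_A\Big(\frac89-\frac43\,(U-z)\Big)\,y^2\le d^2D\,.
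\end{equation}

We combine \eqref{5.arriba} with \eqref{5.abajo} and add over the components, which
are finitely many since $U$ is Lipschitz. This gives, for every $z\in\R$,
\[
 \int_{\{U>z\}}\Big(\frac89-\frac43\,(U-z)\Big)\,y^2\le d\int_{\{U>z-\theta\}}y^2\,.
\]
Finally, we multiply by $3\,e^{3z}$ and integrate in $z$. Since
$X:=\int e^{3U}y^2$ is finite and positive, Fubini's theorem gives
\[
 \Big(\frac89-\frac49\Big)X\le d\,e^{3\theta}X\le\frac{e^{9/10}}6\,X\,.
\]
This is false, because $e^{9/10}/6<5/12<4/9$. Hence $\Lb(\G)<6$, which proves
(ii). The last assertion follows by applying (i), (ii) and Theorem \ref{3.teor}(i)
to the transitions $\G/L$.
\end{proof}
The definition of $N(\G)$ involves only $\G$, $w$ and $\kappa$. So it makes sense
for any $f$ once a constant $\kappa>0$ is chosen.
\begin{coro}\label{5.coro}
Assume that there are $\kappa>0$ and $\omega\ge1$ such that the difference
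quotient in {\bf h2} lies in $[2\kappa/\omega,\,2\kappa\omega]$ for all $t$ and all
$x_1\ne x_2$. Then every transition satisfies
\[
 N(\G)/\omega\le\Lb(\G)\le6\,\omega\,N(\G)\,.
\]
\end{coro}
\begin{proof}
Let $f_0(t,\cdot)$ be the polynomial of degree two with leading coefficient
$-\kappa$ which agrees with $f(t,\cdot)$ at $r(t)$ and $a(t)$. By Theorem
\ref{2.teor}(i), $(a,r)$ is the attractor-repeller pair of the quadratic map $f_0$.
Let $\mE_0$ be its functional. With $y=2\nu-1$, the error formula for linear
interpolation gives $g(t,\nu)=q\,w\,(1-y^2)/4$ for some
$q=q(t,\nu)\in[\kappa/\omega,\kappa\omega]$. Hence
\[
 \frac{\kappa w}4\Big(\frac1\omega-\omega\,y^2\Big)\le g(t,\nu)\le
 \frac{\kappa w}4\Big(\omega-\frac{y^2}\omega\Big)\,.
\]
Since $\int\phi'=0$, we have $\mE(\phi)=\int\sup_y(\phi\,g+\phi'y/2)\,dt$.
Replacing $y$ by $y/\omega$ in the lower bound and by $\omega y$ in the upper bound,
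we get $\mE_0/\omega\le\mE\le\omega\,\mE_0$. The assertion follows from
\eqref{2.Lb} and from Theorem \ref{5.teor} applied to $f_0$.
\end{proof}
\begin{nota}
Corollary \ref{5.coro} can be used for every $f$ once a bound $R$ for the
transitions is fixed. Choose $R_0$ with $f(t,x)<\min\{-1,f(t,0)\}$ for
$|x|\ge R_0$, and let $R_1:=R_0+2R$. Replace $f(t,\cdot)$ outside $[-R_1,R_1]$ by
its $C^1$ continuation with second derivative $-\alpha_{R_1}$. Both maps are
smaller than $-1$ for $|x|\ge R_0$. So, if $\sup|\G|\le R$, the bounded solutions
of either transition equation satisfy $|x|\le R_0+R$. The two equations thus have
the same bounded solutions, and they are in the same dynamical case. The corollary
applies to the modified map with $\omega=(l_{R_1}/\alpha_{R_1})^{1/2}$ and
$2\kappa=(l_{R_1}\alpha_{R_1})^{1/2}$.
\end{nota}

\end{document}
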